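# The noncommutative Borsuk–Ulam conjecture for compact matrix quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compact matrix quantum group satisfies the noncommutative Borsuk–Ulam conjecture of Baum, Dąbrowski and Hajac if and only if its C\*-algebra has at least two characters. We also prove that the conjecture fails for every compact quantum group without characters. In particular, it fails for the finite quantum group $\mathbb C[A_5]$ and for the reduced C\*-algebra of every non-amenable discrete group.

## 1. Introduction

Let $G=(H,\Delta)$ be a compact quantum group. As in [DHN], $\Delta$ is injective and tensor products are minimal. A *$G$-algebra* is a nonzero unital C\*-algebra $A$ with an injective, unital, coassociative \*-homomorphism $\delta:A\to A\otimes H$ such that $\delta(A)(1\otimes H)$ has dense span. It is *free* if $(A\otimes1)\delta(A)$ has dense span. The equivariant join is
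$$A\circledast H=\{f\in C([0,1],A\otimes H): f(0)\in\delta(A),\ f(1)\in 1\otimes H\},$$
with coaction $\mathrm{id}\otimes\Delta$.

Non-triviality of a particular quantum principal bundle is usually proved by a K-theory computation, as for the Heegaard quantum lens spaces [HRZ]. Baum, Dąbrowski and Hajac proposed a general non-triviality principle. Their Type 1 conjecture [BDH, Conjecture 2.3] asserts the following for every non-trivial $G$.

> **BU($H$).** For no free $G$-algebra $A$ is there an equivariant unital \*-homomorphism $A\to A\circledast H$.

For $\mathbb Z/2$ acting antipodally on spheres, this is the Borsuk–Ulam theorem.

**Previous results.**

- Passer [P] proved BU for finite cyclic groups. Dąbrowski, Hajac and Neshveyev [DHN] deduced BU($H$) whenever $H$ has a character of finite order other than the counit.
- Gardella, Hajac, Tobolski and Wu [GHTW] treated actions whose restriction to a non-trivial classical subgroup has finite local-triviality dimension.
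- Chirvasitu and Passer disproved the companion Type 2 conjecture [CP1]. They also showed that no index of the usual kind can prove BU for duals of finite perfect groups [CP2], leaving that case open.
- Chirvasitu and A. Dąbrowski [CD] recently found the first counterexamples to BU. Among non-trivial compact abelian groups, it fails exactly for the torsion-free profinite ones.

The general positive results all pass through a classical subgroup, and the counterexamples are infinite profinite groups. It remained open whether BU holds for all compact *matrix* quantum groups (those generated by one finite-dimensional corepresentation), or even for all finite quantum groups. We settle this.

**Theorem A.** *Suppose that $H$ has no characters, or that $G$ is a compact matrix quantum group and $H$ has exactly one character. Then there are a free $G$-algebra $A$ and an equivariant unital \*-homomorphism $A\to A\circledast H$. If $H$ is separable, $A$ can be chosen separable.*

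**Corollary B.**

1. *For a compact matrix quantum group, BU($H$) holds if and only if $H$ has at least two characters.*
2. *BU fails for the reduced form of every non-coamenable compact quantum group.*
3. *For a finitely generated group $\Gamma$, BU($C^*(\Gamma)$) holds if and only if $\Gamma$ is not perfect.*

*Proof.* If there are characters, they form a compact group [DHN]. In the matrix case this is a closed subgroup of some $U(d)$, so it has non-trivial torsion unless it is trivial. Thus (1) follows from [DHN] and Theorem A, and (3) is a special case. For (2), a reduced compact quantum group with a character is coamenable [BMT]. ∎

For example, BU holds for $C^*(F_2)$ but fails for $C^*_r(F_2)$. Taking $H=\mathbb C[A_5]$ and applying the counit gives a strongly $A_5$-graded unital C\*-algebra with a graded endomorphism that is homotopic to a character. By [CD], the matrix hypothesis cannot be dropped from (1). We do not classify the non-matrix quantum groups that have characters.

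**Method.** We introduce two kinds of finite data, called cells. A frame cell witnesses freeness. A variance cell is an equivariant matrix whose failure to be unitary is controlled by a bounded number of square-zero elements. Passing to a join makes such data larger. We show that many suitably commuting cells can be compressed into one small cell, which compensates for this growth. The algebra universal for all systems of cells then maps to its own join.

The last step resembles the shift used in [CD]. The compression estimates are related to the divisibility numbers of [RR, KR]. They are also related to the recent theorem that the infinite tensor power of a separable unital C\*-algebra without characters contains the Jiang–Su algebra [O]. We need relative and quantitative statements, and we prove them directly.

## 2. Covering by square-zero elements

For a rectangular matrix $z$ over a unital C\*-algebra $B$, let $[z]$ be the Cuntz class of $z^*z$. We use the following standard facts.

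**(C1)** We have $[z]=[z^*]$, $[azb]\le[z]$ and $[z+z']\le[z]+[z']$. Classes of orthogonal positive elements add. If $z=z^*\le a$ and $a\geq0$, then $[z_+]\le[a]$.

**(C2)** Suppose $[z_+]\le\sum_{\alpha\le N}[a_\alpha]$, with $z=z^*$ and $a_\alpha\ge0$ in $B$. Let $f\ge0$ be continuous and vanish on a neighbourhood of $(-\infty,0]$. Then $f(z)=\sum c_\alpha^*c_\alpha$ with $c_\alpha\in\overline{(a_\alpha-\varepsilon)_+B}$ for some $\varepsilon>0$. This is Rørdam's lemma [R, Proposition 2.4].

**(C3)** If $\sum[a_i]\le\sum[b_j]$ holds in a C\*-subalgebra commuting with $z$, then $\sum[a_iz]\le\sum[b_jz]$.

For $x$ with $x^2=0$, put $\langle x\rangle=x^*x+xx^*$. There is a \*-homomorphism $C_0((0,\|x\|],M_2)\to C^*(x)$ sending the function $\lambda e_{12}$ to $x$. It sends $\lambda^2 1$ to $\langle x\rangle$, which is therefore central in $C^*(x)$.

For self-adjoint $z\in B$, let $\nu(z)=\nu_B(z)$ be the least $N$ such that
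$$z\le\langle x_1\rangle+\dots+\langle x_N\rangle$$
for some square-zero $x_\alpha\in B$. The function $\nu$ is monotone, subadditive and invariant under positive scaling.

An **$N$-cover** of a positive contraction $y$ is a family $(x_\alpha,c_\alpha)_{\alpha\le N}$ of contractions with
$$x_\alpha^2=0,\qquad x_\alpha^*x_\alpha c_\alpha=c_\alpha,\qquad \sum_\alpha c_\alpha^*c_\alpha=y.$$
Then $\langle x_\alpha\rangle c_\alpha=c_\alpha$. Covers may be padded with zeros.

The next lemma is a familiar property of commuting matrix cones.

**Lemma 2.1.** *If the square-zero elements $x_i$ lie in mutually commuting C\*-subalgebras $B_i$, then $\sum\langle x_i\rangle=\langle x\rangle$ for some square-zero $x\in C^*(x_1,\dots,x_Q)$. Hence $\nu(\sum z_i)\le\max_i\nu_{B_i}(z_i)$ for self-adjoint $z_i\in B_i$.*

*Proof.* It suffices to treat two commuting square-zero contractions. The universal unital algebra they generate is
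$$\{f\in C([0,1]^2,M_2\otimes M_2): f(s,0)\in M_2\otimes1,\ f(0,t)\in1\otimes M_2\}.$$
Choose a path of unitaries $U_\theta$, $0\le\theta\le\pi/2$, from $1$ to the flip. In polar coordinates, put $x=rU_\theta(e_{12}\otimes1)U_\theta^*$. Then $\langle x\rangle=s^2+t^2$. ∎

**Lemma 2.2.** *Let $z\in B$ be self-adjoint, let $\eta>0$, and let $x_1,\dots,x_N$ be square-zero.*

(a) *If $\varphi(z)\le0$ for every state $\varphi$ vanishing on $a=\sum\langle x_\alpha\rangle$, then $\nu(z-\eta)\le N$.*

(b) *Suppose $[z_+]\le\sum[x_\alpha]$, and let $f:\mathbb R\to[0,1]$ be continuous and vanish on $(-\infty,\eta]$. Then $f(z)$ has an $N$-cover, whose square-zero elements are all equal if the $x_\alpha$ are. Moreover $\nu(z-\eta)\le2N$.*

(c) *If $\nu(z)\le N$, then $f(z)$ has a $2N$-cover for every such $f$.*

*Proof.* (a) If $z-\eta\le ka$ fails for every $k$, choose states with $\varphi_k(z-\eta-ka)>0$. A limit point vanishes on $a$ and is at least $\eta$ on $z$, a contradiction.

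(b) Apply (C2) with $a_\alpha=x_\alpha^*x_\alpha$, and replace $x_\alpha$ by $x_\alpha\max(x_\alpha^*x_\alpha,\varepsilon)^{-1/2}$. This gives the cover. For the last assertion, take such a cover for a function $f$ equal to $0$ below $\eta/4$ and to $1$ above $\eta/2$. The elements $x'_\alpha=c_\alpha(1-\langle x_\alpha\rangle)$ are square-zero. A state vanishing on all $\langle x_\alpha\rangle$ and $\langle x'_\alpha\rangle$ vanishes on $f(z)$, so it is at most $\eta/2$ on $z$. Now apply (a).

(c) This follows from (b), since $[\langle x\rangle]=2[x]$. ∎

**Lemma 2.3.** *Let $h_1,\dots,h_p$ be self-adjoint contractions. Suppose $z\le C\sum_a(h_a-\lambda_a)^2$ for all $\lambda\in\mathbb R^p$. Then $\nu(z-1/n)\le C'n^{p/2}$ for all $n\geq1$, where $C'$ depends only on $C$ and $p$.*

*Proof.* Put $\varepsilon=1/(2n)$ and define $\eta>0$ by $Cp\eta^2=\varepsilon/2$. Choose $O(1+1/\eta)$ continuous functions $f_k\geq0$, supported in $[(k-1)\eta,(k+1)\eta]$, with $\sum f_k^2=1$ on $[-1,1]$. Put $g_k(t)=((t-k\eta)^2-\eta^2)_+^{1/2}$, so that $f_kg_k=0$. For every multi-index $\mathbf k$, the hypothesis gives
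$$\varepsilon/2\le(\varepsilon-z)_++C\sum_ag_{k_a}(h_a)^2.$$
Conjugate by $K_{\mathbf k}=f_{k_p}(h_p)\cdots f_{k_1}(h_1)(z-\varepsilon)_+^{1/2}$ and sum over $\mathbf k$. Since $\sum K_{\mathbf k}^*K_{\mathbf k}=(z-\varepsilon)_+$, we obtain
$$[(z-\varepsilon)_+]\le\sum_{\mathbf k}\Big([(\varepsilon-z)_+^{1/2}K_{\mathbf k}]+\sum_a[g_{k_a}(h_a)f_{k_p}(h_p)\cdots f_{k_a}(h_a)]\Big).$$
There are $O(n^{p/2})$ elements on the right, and each is square-zero. Apply Lemma 2.2(b). ∎

## 3. Compression in commuting algebras

Throughout this section $N\ge N_0$, a sufficiently large absolute constant. The $B_i$ are mutually commuting unital C\*-subalgebras of a unital C\*-algebra.

Label each pair $i<j$ in $\{1,\dots,Q\}$ either by $0$ or by a triple $(\epsilon,\alpha,\alpha')$, where $\epsilon\in\{1,2\}$ and $1\le\alpha,\alpha'\le N$. Call $i<j<k$ *good*, with indices $(\alpha,\alpha',\alpha'')$, if the labels of $ij$, $jk$ and $ik$ are respectively $(1,\alpha,\alpha')$, $(2,\alpha',\alpha'')$ and $0$.

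**Lemma 3.1.** *For $Q=N^9$ there is a labelling with the following property. Let $P_{i\alpha}\in B_i$ be positive, with $y_i=\sum_{\alpha=1}^NP_{i\alpha}\le1$. Then the mean $\bar y$ of the $y_i$ satisfies*
$$\bar y-\frac1N\le\sum_{ijk\text{ good}}P_{i\alpha}P_{j\alpha'}P_{k\alpha''},\qquad \bar y-\frac1N\le\sum_{ij\text{ labelled }(1,\alpha,\alpha')}P_{i\alpha}P_{j\alpha'}.$$

*Proof.* Choose the labels independently and uniformly. Fix $\beta\in\{0,\dots,N\}^Q$ with more than $N^8$ nonzero entries. Its support contains $\lfloor N^8/3\rfloor^2$ triples that pairwise share at most one point: use a Latin square on three disjoint subsets. Independently, each triple is good with indices $(\beta_i,\beta_j,\beta_k)$ with probability at least $(3N^2)^{-3}$. Since
$$(N+1)^{N^9}\exp\big(-\lfloor N^8/3\rfloor^2/(27N^6)\big)<1,$$
some labelling provides such a triple for every such $\beta$.

Put $P_{i0}=1-y_i$ and $P_\beta=\prod_iP_{i\beta_i}\geq0$. Then $\sum P_\beta=1$ and
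$$\bar y=\sum_\beta\frac{|\operatorname{supp}\beta|}{Q}P_\beta\le\frac1N+\sum_{|\operatorname{supp}\beta|>N^8}P_\beta.$$
Every $P_\beta$ in the last sum occurs in the expansion of both asserted upper bounds. ∎

Write $\mathrm{ad}_a(b)=ab-ba$.

**Lemma 3.2.** *Let $Q=N^9$, and let $y_i$ have an $N$-cover in $B_i$ for each $i\le Q$. The algebra generated by these covers contains self-adjoint $h,h'$ of norm at most $Q^2$ such that*
$$[(\bar y-1/N)_+]\le8Q^3[m]\quad\text{whenever}\quad\|m-\mathrm{ad}_h(h')\|\le1.$$
*The same holds in every quotient.*

*Proof.* Put $\sigma^1_{i\alpha}=x_{i\alpha}+x_{i\alpha}^*$ and $\sigma^2_{i\alpha}=\sqrt{-1}\,(x_{i\alpha}^*-x_{i\alpha})$. Let $h$ be the sum of $\sigma^1_{i\alpha}\sigma^1_{j\alpha'}$ over the pairs labelled $(1,\alpha,\alpha')$. Let $h'$ be the sum of $\sigma^2_{i\alpha}\sigma^2_{j\alpha'}$ over the pairs labelled $(2,\alpha,\alpha')$.

Fix a good triple, suppress its indices, and put
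$$S=\mathrm{ad}_{\sigma_i^2}\,\mathrm{ad}_{\sigma_j^1}\,\mathrm{ad}_{\sigma_k^1}\big(\mathrm{ad}_h(h')\big).$$
Each nonzero term of $\mathrm{ad}_h(h')$ involves at most three of the algebras, and it contributes to $S$ only if these are $B_i,B_j,B_k$. By goodness, the only such term is $\sigma_i^1\,\mathrm{ad}_{\sigma_j^1}(\sigma_j^2)\,\sigma_k^2$. The Pauli relations now give
$$S^*S=256\langle x_i\rangle^2\langle x_j\rangle^3\langle x_k\rangle^2.$$
Thus $S^*Sc=256c$ for $c=c_ic_jc_k$.

Define $S'$ in the same way, with $m$ in place of $\mathrm{ad}_h(h')$. Then $\|S-S'\|\le8$, so $c^*c\le c^*S'^*S'c$. Hence $[c]\le[S']\le8[m]$. Apply Lemma 3.1 with $P_{i\alpha}=c_{i\alpha}^*c_{i\alpha}$. The argument applies equally to the images of the covers in a quotient. ∎

**Proposition 3.3.** *Let $Q=N^{261}$, and let $y_i$ have an $N$-cover in $B_i$ for each $i\le Q$. Then their mean satisfies $\nu(\bar y-3/N)\le(\log N)^4$.*

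*Proof.* **Step 1.** Consider a block of $Q_1=N^9$ of the algebras, with mean $\bar y_1$ and elements $h,h'$ from Lemma 3.2. Put $\eta=1/(18Q_1^2)$ and $f_k=(1-|h/\eta-k|)_+$ for $k\in\mathbb Z$. Then $\sum f_k=1$, and $f_kf_l=0$ for $|k-l|\ge2$. Set
$$m=\sum_{|k-l|\ge2}f_k\,\mathrm{ad}_h(h')f_l.$$
Each omitted term has norm at most $3\eta\|h'\|$. Group the omitted terms by $l-k$ and by the parity of $k$. This gives six families, each with orthogonal ranges and orthogonal supports. Therefore $\|m-\mathrm{ad}_h(h')\|\le1$.

For each nonzero term of $m$, the integer $(k-l)^3-(k-l)$ is nonzero and has absolute value at most $N^{110}$. Since $\operatorname{lcm}(1,\dots,j)\ge2^{j-1}$, the least positive integer $p$ not dividing it is $O(\log N)$. Group the terms of $m$ by $(p,\ k\bmod p,\ l\bmod p)$.

If $(k,l)$ and $(k',l')$ lie in one group, then $k'-l\not\equiv0,\pm1\pmod p$, so $f_lf_{k'}=0$. Thus $m$ is a sum of $N'=O(\log^3N)$ square-zero elements $z_\gamma$. With $a_1=\sum\langle z_\gamma\rangle$ and $L=N^{28}$, Lemma 3.2 gives
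$$[(\bar y_1-1/N)_+]\le L[a_1].$$

**Step 2.** Divide the $Q$ algebras into $L^9$ such blocks, obtaining $\bar y_i$ and $a_i$ for $i\le L^9$. Let $f:\mathbb R\to[0,1]$ be continuous, equal to $0$ below $3/(2N)$ and to $1$ above $2/N$. Apply (C2) in each block. This gives elements $c_{i\alpha}$ of that block and a continuous real function $g$ with $g(0)=1$, such that
$$f(\bar y_i)=\sum_{\alpha\le L}c_{i\alpha}^*c_{i\alpha},\qquad g(a_i)c_{i\alpha}=0.$$
Take the labelling of Lemma 3.1 with $L$ in place of $N$, and set
$$\Gamma=\prod_ig(a_i),\qquad z=\sum_{ij\text{ labelled }(1,\alpha,\alpha')}c_{i\alpha}c_{j\alpha'}\Gamma.$$
Since $\Gamma z=0$, we have $z^2=0$. Distinct summands have orthogonal ranges, because $c_{i\alpha}^*g(a_i)=0$ at an index $i$ belonging to just one of the two pairs. So
$$z^*z=\Gamma\Big(\sum|c_{i\alpha}|^2|c_{j\alpha'}|^2\Big)\Gamma.$$
A state vanishing on $\sum a_i+\langle z\rangle$ therefore vanishes on the inner sum. Since $\bar y_i\le2/N+f(\bar y_i)$, Lemma 3.1 shows that its value on $\bar y$ is at most $2/N+1/L$. Lemmas 2.1 and 2.2(a) give $\nu(\bar y-3/N)\le N'+1$. ∎

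**Proposition 3.4.** *For each $N$ there are $q$ and $L$ with the following property. If $y_i$ has an $N$-cover in $B_i$ for each $i\le q$, then $(2y_1\cdots y_q-1)_+$ has an $L$-cover in $C^*(B_1,\dots,B_q)$ whose square-zero elements are all equal.*

*Proof.* Put $Q=N^9$ and $R=3Q^4$. Let $J_1,\dots,J_N\subset\mathbb R/\mathbb Z$ be disjoint open arcs of length $1/N$. Call $\prod_{j\le p}\{a_j,b_j\}\subset[-R,R]^p$ a *box* if $|a_j-b_j|\ge3$ for all $j$. We first find $p$ and a continuous map $F:\mathbb R^p\to\mathbb R/\mathbb Z$ such that the image of every box meets every $J_\alpha$.

Take independent random variables $\gamma_z$, uniform on $[0,2^p]$, and set
$$F(\lambda)=\sum_{z\in\mathbb Z^p}\gamma_z\prod_j(1-|\lambda_j-z_j|)_+\pmod1.$$
This map is $p2^p$-Lipschitz for the sup norm. Round all boxes to the grid of mesh $(4Np2^p)^{-1}$. There are $\exp(O(p^2))$ rounded boxes, and it suffices that the image of each meets the middle third of each arc.

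At any point, some $\gamma_z$ has coefficient at least $2^{-p}$. So a given middle third is hit with probability at least $1/(6N)$. The $2^p$ values on a rounded box involve disjoint sets of variables, so they are independent. The failure probability is thus at most $N\exp(O(p^2)-2^p/(6N))$, which is less than $1$ for large $p$.

Put $q=pQ+1$ and $y=y_1\cdots y_q$. Work in the universal unital C\*-algebra generated by $q$ commuting $N$-covers. Apply Lemma 3.2 to $p$ disjoint blocks of $Q$ covers, obtaining $h_1,\dots,h_p$. Let $x_\alpha$ be the square-zero elements of the last cover. Choose continuous functions $\phi_\alpha\geq0$ that are positive exactly on $J_\alpha$, and put
$$\psi_\alpha=\phi_\alpha\big(F(3Q^2h_1,\dots,3Q^2h_p)\big),\qquad x=\sum_\alpha\psi_\alpha x_\alpha.$$
Then $x^2=0$.

Let $\pi$ be an irreducible representation with $\pi((y-1/4)_+)\ne0$. The mean of each block is at least $y$. So Lemma 3.2, with $m=0$, gives $\|\pi(\mathrm{ad}_{h_j}h_j')\|>1$. Hence the spectrum of $3Q^2\pi(h_j)$ has diameter greater than $3$.

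The images of the blocks and of the last cover generate commuting factors, and a product of nonzero elements of commuting factors is nonzero. The joint spectrum of the $3Q^2\pi(h_j)$ is therefore the product of their spectra, and it contains a box. So every $\pi(\psi_\alpha)$ is nonzero. Some $\pi(x_\alpha)$ is also nonzero, and then $\pi(\psi_\alpha x)=\pi(\psi_\alpha^2x_\alpha)\ne0$.

Thus $(y-1/4)_+$ lies in the closed ideal generated by $x$, and $[(y-1/3)_+]\le L[x]$ for some $L$. Apply Lemma 2.2(b) and universality. ∎

## 4. Ordered systems

Call a unitary corepresentation $u\in M_d(H)$ **rigid** if every character of the C\*-algebra generated by its entries sends $u$ to the identity matrix. Fix such a $u$ for Sections 4–6. All constants in these sections depend only on $u$.

For $Y\in M_d(B)$ put $\tau(Y)=\frac1d\sum_aY_{aa}\in B$. We identify elements of $B$ with multiples of identity matrices. Then $Y\le d^2\tau(Y)$ for $Y\ge0$. Put
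$$e(w,w')=\tau\big(1-\operatorname{Re}(w'w^*)\big),\qquad v(w)=e(w,w).$$
The function $e$ is symmetric, and affine in each variable.

For $X\in M_{b\times ad}(B)$, put $X\cdot u=(X\otimes1)(1\otimes u^{\oplus a})$, a matrix over $B\otimes H$. A matrix over a $G$-algebra is *equivariant* if $\delta(X)=X\cdot u$. An element $b$ is *invariant* if $\delta(b)=b\otimes1$. If $X,Y$ are equivariant of the same size, then $XY^*$ has invariant entries. Multiplication by an invariant element on either side preserves equivariance.

Let $\mathcal S\subset H\oplus\mathbb C$ be the operator system generated by the entries of the matrix $(u,1_d)$. Call $X\in M_d(B)$ **admissible** if it is the image of $(u,1_d)$ under a unital completely positive map $\mathcal S\to B$.

Admissible matrices form a convex set of contractions containing $1$, and $u$ is admissible. Admissibility can be checked on a separating family of unital \*-homomorphisms. If $X$ is admissible, so is $X\cdot u$. To see this, apply $(h,\lambda)\mapsto(\Delta h,h)\in(H\oplus\mathbb C)\otimes H$, followed by the given map tensored with $\mathrm{id}_H$.

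Rigidity is used only in the following lemma.

**Lemma 4.1.** *There is $C\geq1$ such that, for every admissible $X\in M_d(B)$ and every $n\ge1$,*
$$\nu_B\big(\tau(1-\operatorname{Re}X)-C\tau(1-X^*X)-1/n\big)\le Cn^{d^2}.$$

*Proof.* The set $K$ of admissible scalar matrices is the convex hull of $1$ and the matrices $\omega(u)$, where $\omega$ is a state of $H$. Convolution of states shows that $K$ is a compact semigroup. If $\omega(u)$ is unitary, the entries of $u$ lie in the multiplicative domain of $\omega$, so $\omega(u)=1$ by rigidity. Since unitaries are extreme contractions, $1$ is the only unitary in $K$.

The defect $D(\kappa)=\tau(1-\kappa^*\kappa)$ satisfies $D(\kappa\kappa')\le D(\kappa)+D(\kappa')$ on $K$. By compactness there is $\varepsilon_0>0$ such that $D(\kappa)\le\varepsilon_0$ implies $\|1-\kappa\|\le1/2$.

Suppose $pD(\kappa)\le\varepsilon_0$ for an integer $p\geq1$. Then $\|1-\kappa^j\|\le1/2$ for all $j\le p$, so $S=\frac1p\sum_{0\le j<p}\kappa^j$ has an inverse of norm at most $2$. From $p(1-\kappa)S=1-\kappa^p$ we get $\|1-\kappa\|\le1/p$. Consequently $\|1-\kappa\|\le CD(\kappa)$ on $K$, with $C=\max(1,2/\varepsilon_0)$.

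Let $z=\tau(1-\operatorname{Re}X)-C\tau(1-X^*X)$. For any state $\varphi$ of $B$ we have $\varphi(X)\in K$, so
$$\varphi(z)\le\frac Cd\sum_{a,b}\big(\varphi(X_{ab}^*X_{ab})-|\varphi(X_{ab})|^2\big)\le2C\sum_j\varphi\big((h_j-\lambda_j)^2\big).$$
Here the $h_j$ are the $2d^2$ real and imaginary parts of the entries of $X$, and the $\lambda_j\in\mathbb R$ are arbitrary. Apply Lemma 2.3. ∎

Put $N_n=n^{d^2+3}$ and $f_n(t)=\min(1,(nt-1)_+)$. We use two kinds of data in a unital C\*-algebra.

- A datum of **type $\mathsf V_n$** is a $d\times d$ contraction $w$ together with an $N_n$-cover of $f_n(v(w))$.
- A datum of **type $\mathsf F_m$** is an isometry $X$ of size $b_m\times8^md$. The integers $b_m\geq8^md$ are fixed in Section 6.

A datum in a $G$-algebra is a **cell** if its matrix is equivariant and its cover, when present, consists of invariant elements.

Let $\mathfrak c_1,\dots,\mathfrak c_Q$ be cells, and write $w_i$ for the matrices of the $\mathsf V$-cells among them. For an interval $I$ of indices, define two unital C\*-algebras:

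- $A_I$ is generated by all matrix entries and covers of the cells in $I$.
- $B_I\subset A_I$ is generated by those covers and by the entries of $w_jw_i^*$ for $i,j\in I$. Its elements are invariant.

The cells form an **ordered system** if:

**(O1)** $A_{\{i\}}$ commutes with $B_{\{i+1,\dots,Q\}}$ for every $i$;

**(O2)** all $w_j$, and all $w_jw_i^*$ with $i<j$, are admissible;

**(O3)** $1-\operatorname{Re}(w_i^*w_j)\le d^2e(w_i,w_j)$ for all $i,j$.

By (O1), the algebras $B_I$ of disjoint intervals commute. Inequality (O3) extends to convex combinations of the $w_i$ and the identity matrix. Indeed, both sides are affine in each variable, and $1-\operatorname{Re}w_i\geq0$.

If $I$ consists of $\mathsf V$-cells, let $w_I$ be the mean of their matrices. A **null path** over $I$ is a continuous path $\mathfrak d(s)$, $0\le s\le1$, of data of a fixed type in $A_I$, such that $\mathfrak d(0)$ is a cell and $\mathfrak d(1)$ is scalar. For type $\mathsf V_n$ we also require that the matrix of $\mathfrak d(s)$ is $(1-s)w_I+s1$, and that the cover at $s=0$ lies in $B_I$.

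## 5. Null paths of variance cells

**Proposition 5.1.** *For every sufficiently large $n$ there are $k\ge n$ and $Q$ such that every ordered system of $Q$ cells of type $\mathsf V_k$ has a null path of type $\mathsf V_n$.*

*Proof.* Let $k$ be large. Put $D=261(d^2+3)$ and $Q=k^D=N_k^{261}$. The constants below are independent of $k$. Write $v_J=v(w_J)\in B_J$.

Suppose an interval $J$ precedes a disjoint interval $J'$. Then $X=w_{J'}w_J^*$ is admissible. By (O3) and (O1),
$$X^*X\ge w_J(1-d^2v_{J'})w_J^*\ge w_Jw_J^*-d^2v_{J'}.$$
Hence $\tau(1-X^*X)\le v_J+d^2v_{J'}$. With $C_1=d^2C$, Lemma 4.1 gives, for any interval $I\supset J\cup J'$,
$$\nu_{B_I}\big(e(w_J,w_{J'})-C_1(v_J+v_{J'})-1/k\big)\le C_1k^{d^2}.\tag{5.1}$$
This also holds trivially when $J=J'$.

For $0\le l\le D$, partition the indices into intervals of length $k^l$. Let $z_l$ be $1/k$ plus the mean of $v_I$ over these intervals. For an interval $I$ of level $l+1$, the element $v_I$ is the mean of $e(w_J,w_{J'})$ over the $k^2$ ordered pairs of its subintervals of level $l$.

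Average (5.1) over those pairs, using subadditivity of $\nu$. Then average over $I$, using Lemma 2.1 for the commuting algebras $B_I$. We obtain
$$\nu(z_{l+1}-2C_1z_l)\le C_1k^{d^2+2}.\tag{5.2}$$

Since $v(w_i)\le2/k+f_k(v(w_i))$, Proposition 3.3 gives $\nu(z_0-6/k)\le(\log N_k)^4$. Now let $I$ be the whole index set, and put $w=w_I$ and $v=v_I$. Telescoping (5.2) through the $D$ levels gives
$$v\le C_2/k+a,$$
where $a$ is a sum of at most $C_2k^{d^2+2}$ terms $\langle x\rangle$ with $x\in B_I$. Lemma 4.1 applied to $w$, together with (O3), also gives
$$e(w,1)\le C_1v+1/k+a',$$
where $a'$ is a sum of at most $Ck^{d^2}$ such terms with $x\in A_I$.

For $w(s)=(1-s)w+s1$, it follows that
$$v(w(s))=(1-s)^2v+2s(1-s)e(w,1)\le\frac{C_3}k+(1+2C_1)(1-s)a+2s(1-s)a'.$$
Consider the algebra
$$\mathcal P=\{f\in C([0,1],A_I):f(0)\in B_I,\ f(1)\in\mathbb C\}.$$
Multiplying the square-zero elements of $a$ by $\sqrt{1-s}$, and those of $a'$ by $\sqrt{s(1-s)}$, gives elements of $\mathcal P$. After increasing $C_3$, we therefore have
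$$\nu_{\mathcal P}\big(v(w(\cdot))-C_3/k\big)\le C_3k^{d^2+2}.$$

Fix an integer $M\ge2C_3$ and put $k=Mn$. For large $n$ we have $2C_3k^{d^2+2}\le N_n$. By Lemma 2.2(c), $f_n(v(w(\cdot)))$ has an $N_n$-cover in $\mathcal P$. This gives the null path. ∎

## 6. Null paths of frame cells

Fix $n_*\ge4d^2$ such that $N_{n_*}\ge N_0$ and Proposition 5.1 holds for all $n\ge n_*$. Take $q$ and $L$ from Proposition 3.4 for $N=N_{n_*}$, and put
$$b_m=\lfloor(qd+1/m)8^m\rfloor.$$

**Proposition 6.1.** *There is $m_*$ such that for each $m\ge m_*$ the following holds for some $Q$. Every ordered system consisting of one $\mathsf F_{m+1}$-cell followed by $Q$ cells of type $\mathsf V_{n_*}$ has a null path of type $\mathsf F_m$.*

*Proof.* Put
$$k=2^m,\quad r=3m+3,\quad R=2^r=8^{m+1},\quad b=b_{m+1},\quad Q=rkq.$$
Let $I$ be the whole index set, and let $X\in M_{b\times Rd}(A_I)$ be the frame cell. Its entries commute with $B_I$.

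**Step 1: stations.** Split the $\mathsf V$-cells into $rk$ intervals of length $q$, called stations. Within one station, put
$$y_i=f_{n_*}(v(w_i)),\qquad y=(2y_1\cdots y_q-1)_+.$$
Let $W$ be the equivariant $qd\times d$ column with blocks $w_i(1-y_i)^{1/2}$. By (O3) and $n_*\ge4d^2$,
$$W^*W\ge\tfrac12\sum_i(1-y_i)\ge\tfrac14(1-y).\tag{6.1}$$
By Proposition 3.4, the station's algebra $B_J$ contains an $L$-cover $(x,c_\alpha)_{\alpha\le L}$ of $y$. Put $t=\langle x\rangle$ and $g=\min(1,2-2t)$. Then $gc_\alpha=0$.

Index the stations, and all these objects, by pairs $(j,l)$ with $1\le j\le r$ and $1\le l\le k$. Do this so that lexicographic order is the *reverse* of the order in the system. By (O1), $W_{jl}$ commutes with $t_{j'l'}$ whenever $(j',l')$ is lexicographically smaller than $(j,l)$.

We compare Cuntz classes in the linking algebra
$$\{Y\in M_{1+d}(A_I):\delta(Y)=(1\oplus u)^*(Y\otimes1)(1\oplus u)\},$$
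where $u$ is viewed over $1\otimes H$. Let $\mathbf1=[1\oplus0_d]$ and $\mathbf M=[0\oplus1_d]$. For $a\in B_I$, put $[a]_M=[0\oplus a1_d]$. Cuntz inequalities in $B_I$ pass to the classes $[\,\cdot\,]_M$.

An equivariant matrix with $\beta$ rows has class at most $\beta\mathbf1$. Moreover, $p\mathbf M\le\beta\mathbf1$ holds exactly when there is an equivariant isometry of size $\beta\times pd$ over $A_I$.

**Step 2: dividing the frame.** By Lemma 2.1, $t_j:=\sum_lt_{jl}$ equals $\langle x_j\rangle$ for some square-zero $x_j\in C^*(x_{j1},\dots,x_{jk})$. Multiplying the matrix cones of $x_1,\dots,x_r$ gives a \*-preserving linear map $\Theta:M_R\to B_I$ with
$$\Theta(1)=\theta:=t_1\cdots t_r,\qquad\Theta(a)\Theta(a')=\theta\,\Theta(aa').$$
Its range commutes with every $t_{jl}$.

For $p\ge1$, pad $X^{\oplus p}$ with zero rows and view it as an $R\times R$ array of equivariant blocks $X_{\mu\mu'}$ of size $\lceil pb/R\rceil\times pd$. Then
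$$Z_p=\sum_{\mu,\mu'}\Theta(e_{\mu\mu'})X_{\mu\mu'}\quad\text{is equivariant, and}\quad Z_p^*Z_p=\theta^2.\tag{6.2}$$

**Step 3: a preliminary bound.** Put $D_{jl}=y_{jl}^{1/2}g_{j1}\cdots g_{jl}$. For fixed $j$ and $\alpha$, the elements $c_{jl\alpha}g_{j1}\cdots g_{jl}$ have orthogonal ranges as $l$ varies. Hence, for every $k'\le k$,
$$\sum_{l\le k'}[D_{jl}]\le L[1].\tag{6.3}$$
This holds in the algebra generated by the $L$-covers of the stations $(j,1),\dots,(j,k')$.

Fix $j$, and put $U_s=\prod_{l\le2Ls}y_{jl}^{1/2}g_{jl}$ for $2Ls\le k$, with $U_0=1$. Since $[U_1]\le[D_{jl}]$ for $l\le2L$, (6.3) gives $2L[U_1]\le L[1]$. The same argument applies to each subsequent group of $2L$ stations. By (C3), $2L[U_{s+1}]\le L[U_s]$, and so $2^sL[U_s]\le L[1]$.

Take $s=\lceil\log_2b\rceil$ and $T=2Ls$. Then $T=O(m)$, so $T\le k$ for large $m$. The first $d$ columns of $X$ form an equivariant isometry commuting with $U_s$. Therefore
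$$[U_s]_M\le b[U_s\oplus0_d]\le L\mathbf1.$$

Put $\Gamma_j=g_{j1}\cdots g_{jT}$. By (6.1),
$$1\le\prod_{l\le T}y_{jl}+4\sum_{l\le T}W_{jl}^*W_{jl}.$$
Conjugating by $\Gamma_j$ gives $[\Gamma_j]_M\le(L+Tqd)\mathbf1$. The element $\theta+\sum_j\Gamma_j$ is a strictly positive function of the commuting $t_{jl}$. Using (6.2) with $p=1$, we conclude that
$$\mathbf M\le K_0\mathbf1,\qquad K_0=\lceil b/R\rceil+r(L+Tqd)=O(m^2).\tag{6.4}$$

**Step 4: the sharp bound.** Put $\eta=1/(2k)$. For $0\le l\le k$, define
$$\sigma_{jl}=\max(0,t_{j1},\dots,t_{jl})+l\eta-\tfrac12.$$
On the joint spectrum of the $t_{jl}$, these functions have three properties:

- $\sigma_{jl}-\sigma_{j,l-1}\ge\eta$;
- $\sigma_{jl}>0$ implies $t_j>0$;
- $\sigma_{jl}\le0$ implies $g_{j1}=\dots=g_{jl}=1$.

Set $E_{jl}=(\eta/2-\sigma_{j,l-1})_+(\sigma_{jl}+\eta/2)_+$. Then $E_{jl}E_{jl'}=0$ for $|l-l'|\ge2$, so
$$\sum_l[E_{jl}]\le2[1].\tag{6.5}$$

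Fix $l\geq1$. Define mutually orthogonal positive elements
$$P_j=(-\sigma_{j,l-1})_+\prod_{i<j}(\sigma_{i,l-1})_+\quad(1\le j\le r),\qquad P_\infty=\prod_{i\le r}(\sigma_{i,l-1})_+.$$
The element $P_j$ involves only stations lexicographically smaller than $(j,l)$. So it commutes with $W_{jl}$, $y_{jl}$ and $D_{jl}$. The element $P_\infty$ commutes with $Z_k$.

Pad each $W_{jl}^{\oplus k}$ with zeros to have $\lceil kb/R\rceil\ge kqd$ rows, and put
$$Y_l=\sum_jP_jW_{jl}^{\oplus k}+P_\infty Z_k,\qquad F_l=\sum_jP_j^2(1-y_{jl})+P_\infty^2\theta^2.$$
By (6.1) and (6.2), $Y_l^*Y_l\ge F_l/4$. Hence
$$k[F_l]_M\le\lceil kb/R\rceil\mathbf1.\tag{6.6}$$

We claim that $F_l+\sum_j(E_{jl}+D_{jl}^*D_{jl})$ is invertible. Otherwise some unit vector $\xi$, in some representation of $B_I$, is annihilated by all its positive summands. Since $E_{jl}\xi=0$, the spectral measure of $\xi$ is carried by the set where, for every $j$,
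$$\sigma_{j,l-1}\ge\eta/2\quad\text{or}\quad\sigma_{jl}\le-\eta/2.\tag{6.7}$$
Where $P_j\neq0$, the second alternative holds. Thus $g_{j1}\cdots g_{jl}P_j\xi=P_j\xi$, and
$$0=P_jD_{jl}\xi=y_{jl}^{1/2}P_j\xi.$$
Also $(1-y_{jl})^{1/2}P_j\xi=0$, so $P_j\xi=0$. Since $\theta>0$ wherever $P_\infty>0$, we get $P_\infty\xi=0$ as well. But (6.7) makes every $\sigma_{j,l-1}$ nonzero, so $P_\infty+\sum_jP_j>0$ on that set. This contradiction proves the claim.

It follows that
$$\mathbf M\le[F_l]_M+\sum_j\big([E_{jl}]_M+[D_{jl}]_M\big).$$
Multiply by $k$, sum over $l$, and use (6.3)–(6.6). The result is
$$k^2\mathbf M\le\beta\mathbf1,\qquad\beta=k\lceil kb/R\rceil+kr(L+2)K_0.$$
So there is an equivariant isometry $Y\in M_{\beta\times k^2d}(A_I)$.

**Step 5: the path.** For large $m$,
$$(k+1)\beta\le\Big(qd+\frac1{m+1}\Big)8^m+O(m^34^m)\le b_m.$$
Since $\beta\geq k^2d$, there is a scalar isometry $\iota$ of the same size as $Y$.

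Consider block matrices with block rows $0,\dots,k$ and block columns $1,\dots,k$. Start with $Y$ in each position $(i,i)$ and zeros elsewhere. For $i=1,\dots,k$ in turn, deform column $i$ by placing $(\cos\phi)Y$ in row $i$ and $(\sin\phi)\iota$ in row $i-1$, for $0\le\phi\le\pi/2$. This is a path of isometries from an equivariant matrix to a scalar one. Padding it to $b_m$ rows gives the null path. ∎

## 7. Proof of Theorem A

**There are enough rigid corepresentations.** Suppose first that $u_0$ generates $H$ and that $\chi$ is the only character. Then $\chi*\chi=\chi$, so $\chi(u)=1$ for every unitary corepresentation $u$. Hence $u\oplus u_0$ is rigid for every $u$.

Suppose instead that $H$ has no characters. Then $1$ lies within distance less than $1$ of a finite sum of elements $a(bc-cb)a'$, where $a,a',b,c$ belong to the dense Hopf \*-algebra $\mathcal O(H)$. These finitely many elements lie in the span of the entries of one unitary corepresentation $u_0$. For every $u$, the C\*-algebra generated by $u\oplus u_0$ then has no characters, so $u\oplus u_0$ is rigid.

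In both cases there is a set $\mathcal U$ of rigid corepresentations whose entries span a dense subspace of $H$. It can be taken countable if $H$ is separable.

**The algebra $A$.** For $u\in\mathcal U$, a *word* is a finite nonempty sequence of types $\mathsf V_n$ with $n\ge n_*(u)$ and $\mathsf F_m$ with $m\ge m_*(u)$. Let $\mathcal A$ be the free unital \*-algebra with, for each $u$ and each word, separate generators for a sequence of data of those types.

A *realization* is a unital \*-homomorphism from $\mathcal A$ to a $G$-algebra under which each of these sequences becomes an ordered system. There is a realization in $H$. To define it, take every $w$ to be $u$, every cover to be zero, and every frame to be a scalar isometry times $u^{\oplus8^m}$.

All generators are sent to contractions. Let $A\neq0$ be the separated completion of $\mathcal A$ for the seminorm $\sup_\pi\|\pi(\cdot)\|$, where $\pi$ runs over realizations.

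Declaring the matrices equivariant and the covers invariant defines a counital coaction $\delta_0$ of $\mathcal O(H)$ on $\mathcal A$. Every realization intertwines $\delta_0$ with the coaction on its target. Since the tensor product is minimal,
$$\|\delta_0(a)\|=\sup_\pi\|(\pi\otimes\mathrm{id})\delta_0(a)\|=\sup_\pi\|\pi(a)\|=\|a\|.$$
So $\delta_0$ extends to an injective coaction $\delta$ on $A$. The density condition follows from $a\otimes1=\delta(a_{(0)})(1\otimes S(a_{(1)}))$, where $S$ is the antipode.

Thus $A$ is a $G$-algebra. Its generating sequences are ordered systems, since all the defining conditions can be checked in realizations.

**Freeness.** For $u\in\mathcal U$, the first $d$ columns of a frame cell form an equivariant isometry $X$. Then $(X^*\otimes1)\delta(X)=1\otimes u$. So the span of $(A\otimes1)\delta(A)$ contains $A\otimes u_{ab}$ for all $u\in\mathcal U$ and all $a,b$. Hence $A$ is free.

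**The map to the join.** Fix $u$ and a word $\mathsf t_1\cdots\mathsf t_p$. Replace each letter by the word supplied by Proposition 5.1 or 6.1, and consider the generating system of $A$ for the concatenated word. It splits into consecutive intervals $I_1,\dots,I_p$. Over $I_l$ there is a null path $\mathfrak d_l$ of type $\mathsf t_l$.

We run these paths one after another. For $t\in[0,1]$, put
$$s_l=s_l(t)=\min\big(1,(pt-l+1)_+\big).$$
Thus, for $l<l'$, at each time either $s_l=1$ or $s_{l'}=0$.

Define $\tilde{\mathfrak c}_l(t)$ from $\mathfrak d_l(s_l)$ by applying $X\mapsto X\cdot u$ to its matrix and $a\mapsto a\otimes1$ to its cover. We have
$$(w'\cdot u)(w\cdot u)^*=w'w^*\otimes1.\tag{7.1}$$
So $\tilde{\mathfrak c}_l$ is a cell of type $\mathsf t_l$ in the $G$-algebra $C([0,1],A)\otimes H$, with coaction $\mathrm{id}\otimes\Delta$. We check, at each time $t$, that these cells form an ordered system.

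*(O1).* If $s_l=1$, the entries of $\tilde{\mathfrak c}_l(t)$ lie in $1\otimes H$. The covers and the products (7.1) of the later cells lie in $A\otimes1$, so they commute with these entries. If $s_l<1$, all later parameters are zero, and those covers and products lie in $B_{I_{l+1}\cup\dots\cup I_p}\otimes1$. This algebra commutes with $A_{I_l}\otimes H$.

*(O2).* Write $\hat w_l=(1-s_l)w_{I_l}+s_l1$. This matrix is admissible, and hence so is $\hat w_l\cdot u$. For $l<l'$,
$$\hat w_{l'}\hat w_l^*=\begin{cases}\hat w_{l'}&\text{if }s_l=1,\\(1-s_l)w_{I_{l'}}w_{I_l}^*+s_lw_{I_{l'}}&\text{if }s_{l'}=0.\end{cases}$$
Both matrices are admissible. Now use (7.1).

*(O3).* The inequality holds for the $\hat w_l$, which are convex combinations of the original matrices and $1$. Conjugation by $1\otimes u$ preserves it, because its right-hand side is an element of $A\otimes1$ times the identity matrix.

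Doing this for every $u$ and every word defines a realization. It extends to an equivariant unital \*-homomorphism
$$\Phi:A\to C([0,1],A\otimes H).$$
Since $\mathfrak d_l(0)$ is a cell, $\tilde{\mathfrak c}_l(0)=\delta(\mathfrak d_l(0))$. Since $\mathfrak d_l(1)$ is scalar, $\tilde{\mathfrak c}_l(1)$ has entries in $1\otimes H$. Therefore $\Phi(A)\subset A\circledast H$. ∎
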